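\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\la}{\lambda}
\newcommand{\Inj}{\operatorname{Inj}M}

\begin{document}

\title[Localized $L^p$-estimates by Green's formula]
{Localized $L^p$-estimates by Green's formula: \\ A note on an article of Sogge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenfunctions, spectral clusters, localized estimates}
\subjclass[2020]{Primary 58J50; Secondary 35P20, 42B37}

\begin{abstract}
Sogge showed that the critical $L^p$-norm of an eigenfunction of frequency $\la$ is controlled by its $L^2$-norms over geodesic balls of radius $r\ge\la^{-1}$. We give a shorter and more elementary proof, valid in all dimensions and for the full range of radii. Like the original, it starts from the classical bounds for unit-band spectral projections. The localization, which was previously obtained from the wave equation or from semiclassical calculus, comes here from Green's formula and Bessel's inequality. No covering lemma or gradient estimate is needed.
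\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\ge2$, with volume element $dV_g$ and injectivity radius $\Inj$. We write $B_r(x)$ for the geodesic ball with center $x$ and radius $r$, and $e_\la$ for any solution of
\begin{equation}\label{ef}
-\Delta_g e_\la=\la^2e_\la,\qquad \|e_\la\|_{L^2(M)}=1 .
\end{equation}
The purpose of this note is to simplify the proof of the main theorem of \cite{Sloc}.

\begin{theorem}[Sogge]\label{main}
There is a constant $C=C(M,g)$ such that, whenever $\la\ge1$ and $\la^{-1}\le r\le\Inj$, every solution of \eqref{ef} satisfies
\begin{equation}\label{goal}
\|e_\la\|_{L^{\frac{2(n+1)}{n-1}}(M)}\le C\la^{\frac{n-1}{2(n+1)}}
\Bigl(r^{-\frac{n+1}4}\sup_{x\in M}\|e_\la\|_{L^2(B_r(x))}\Bigr)^{\frac2{n+1}} .
\end{equation}
\end{theorem}

The proof quotes one result. Let $\{\psi_j\}$ be a real orthonormal basis of $L^2(M)$ consisting of eigenfunctions of $P=\sqrt{-\Delta_g}$, with $P\psi_j=\la_j\psi_j$, and put
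$$\chi_kf=\sum_{\la_j\in[k,k+1)}\langle f,\psi_j\rangle\,\psi_j,\qquad k=0,1,2,\dots .$$
Sogge's spectral cluster theorem of 1988 \cite{S88} states that, with $C=C(M,g)$,
\begin{equation}\label{cluster}
\|\chi_kf\|_{L^{p_c}(M)}\le C(1+k)^{1/p_c}\|f\|_{L^2(M)},\qquad p_c=\tfrac{2(n+1)}{n-1}.
\end{equation}
This is also taken as known in \cite{Sloc}, and we do not reprove it. Some input of this kind is unavoidable, since for $r\approx1$ the theorem is \eqref{cluster} applied to a single eigenfunction. The bound \eqref{cluster} involves no balls and no scale $r$. The task is to localize it, and this is carried out in full below.

Two ways of localizing are in the literature. Hezari and Rivi\`ere \cite{HR} worked with equidistributed eigenfunctions on balls of logarithmic size. They cut off $e_\la$ to such a ball, dilated the ball to unit size, and showed by pseudodifferential calculus that the result is a quasimode of a rescaled operator, to which the semiclassical estimates of \cite{KTZ} apply. Sogge \cite{Sloc} reached all $r\ge\la^{-1}$ by reproducing $e_\la$ with an average of the wave operators $\cos tP$, $|t|\le r$, and using finite propagation speed. The later treatments that we know of either quote his result \cite{SII} or adapt his wave argument \cite{R}.

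We take from \cite{HR} the idea of treating a cut-off eigenfunction as a quasimode, but we do not rescale, and we measure the error with the first order operator $P-\la$. The point is that every real $\phi\in C^\infty(M)$ satisfies
\begin{equation}\label{key}
\|(P-\la)(\phi e_\la)\|_{L^2(M)}\le 2\|e_\la\nabla\phi\|_{L^2(M)}+\la^{-1}\|e_\la\Delta_g\phi\|_{L^2(M)} .
\end{equation}
Although $P$ is not a local operator, the right side sees $e_\la$ only on the support of $\phi$, and it contains no derivative of $e_\la$. The proof of \eqref{key} takes a few lines. The theorem then follows from \eqref{cluster}, the Cauchy--Schwarz inequality and Fubini's theorem.

The individual devices are familiar, and we claim only the shorter route that they provide. Passing from cluster bounds to quasimode bounds by Cauchy--Schwarz is standard; see Sogge and Zelditch \cite{SZ} and Cuenin \cite{C}. Keeping derivatives off $e_\la$ amounts to allowing quasimode errors in divergence form, as in Koch, Smith and Tataru \cite{KST}. Division by $P+\la$ is used in \cite{R} to handle a potential. Our last step is a continuous version of the summation over balls in \cite{HR} and \cite{Sloc}.

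The whole proof is in \S2. In \S3 we recover the estimates of \cite{Sloc} for other exponents, and in \S4 we compare the arguments.

\section{Proof of the localized critical estimate}

In this section $p=p_c$ and $\|\cdot\|_q$ is the $L^q(M)$-norm. We assume that $\la\ge1$ and $\la^{-1}\le r\le\Inj$. All constants depend only on $(M,g)$.

We begin with \eqref{key}. By Green's formula,
\begin{equation}\label{green}
\begin{aligned}
(\la_j^2-\la^2)\langle\phi e_\la,\psi_j\rangle
&=\langle e_\la,\ \Delta_g(\phi\psi_j)-\phi\Delta_g\psi_j\rangle\\
&=2\langle e_\la\nabla\phi,\nabla\psi_j\rangle+\langle e_\la\Delta_g\phi,\psi_j\rangle .
\end{aligned}
\end{equation}
Dividing by $\la_j+\la$ gives
$$|\la_j-\la|\,|\langle\phi e_\la,\psi_j\rangle|
\le2\,|\langle e_\la\nabla\phi,\la_j^{-1}\nabla\psi_j\rangle|+\la^{-1}|\langle e_\la\Delta_g\phi,\psi_j\rangle| ,$$
where the first term on the right is absent if $\la_j=0$. The vector fields $\la_j^{-1}\nabla\psi_j$, $\la_j>0$, are orthonormal, because $\langle\nabla\psi_i,\nabla\psi_j\rangle=\la_j^2\delta_{ij}$. Taking $\ell^2$-norms in $j$ and applying Bessel's inequality to each term on the right proves \eqref{key}.

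Now fix a real $\beta\in C_0^\infty((-\frac12,\frac12))$ equal to one on $[-\frac14,\frac14]$. Given $x\in M$, let $d$ be the distance from $x$ and take $\phi=\beta(d/r)$. This function is smooth, is supported in $B_r(x)$, and equals one on $B_{r/4}(x)$. Since $|\nabla d|=1$ and $|\Delta_gd|\le C/d$ for $0<d\le\frac12\Inj$, we have $|\nabla\phi|\le Cr^{-1}$ and $|\Delta_g\phi|\le Cr^{-2}\le C\la r^{-1}$. So, by \eqref{key},
\begin{equation}\label{cut}
\|\phi e_\la\|_2+r\|(P-\la)(\phi e_\la)\|_2\le C\|e_\la\|_{L^2(B_r(x))} .
\end{equation}
We check below that every $u\in C^\infty(M)$ satisfies
\begin{equation}\label{qm}
\|u\|_p\le C\la^{\frac1p}r^{-\frac12}\bigl(\|u\|_2+r\|(P-\la)u\|_2\bigr).
\end{equation}
With $u=\phi e_\la$, these two bounds give
\begin{equation}\label{local}
\|e_\la\|_{L^p(B_{r/4}(x))}\le C\la^{\frac1p}r^{-\frac12}\|e_\la\|_{L^2(B_r(x))} .
\end{equation}

Raise \eqref{local} to the power $p$ and integrate in $x$. Balls of radius $r/4$ or $r$ have volume comparable to $r^n$, so Fubini's theorem, used once on each side, yields
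\begin{align*}
\|e_\la\|_p^p&\le C\la r^{-\frac p2}\,r^{-n}\int_M\|e_\la\|_{L^2(B_r(x))}^p\,dV_g(x)\\
&\le C\la r^{-\frac p2}\Bigl(\sup_{x\in M}\|e_\la\|_{L^2(B_r(x))}\Bigr)^{p-2}\|e_\la\|_2^2 .
\end{align*}
This is \eqref{goal}, since $\|e_\la\|_2=1$, $\frac1p=\frac{n-1}{2(n+1)}$ and $\frac{p-2}p=\frac2{n+1}$.

\begin{proof}[End of proof of Theorem \ref{main}]
It remains to verify \eqref{qm}. Put $w_k=1+r|k-\la|$. Since $\la\ge1$ and $\la r\ge1$, we have $1+k\le2\la w_k$. Hence \eqref{cluster}, applied to $f=\chi_ku$, and the Cauchy--Schwarz inequality give
$$\|u\|_p\le C\la^{\frac1p}\sum_kw_k^{\frac1p}\|\chi_ku\|_2
\le C\la^{\frac1p}\Bigl(\sum_kw_k^{\frac2p-2}\Bigr)^{\frac12}\Bigl(\sum_kw_k^2\|\chi_ku\|_2^2\Bigr)^{\frac12}.$$
As $p>2$, the first sum on the right is at most $2+2\int_0^\infty(1+rt)^{\frac2p-2}\,dt\le C/r$. As $w_k\le1+r+r|\la_j-\la|$ for $\la_j\in[k,k+1)$, the last factor is at most $(1+r)\|u\|_2+r\|(P-\la)u\|_2$. Since $r\le\Inj$, this proves \eqref{qm}.
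\end{proof}

\section{Localized estimates for the remaining exponents}

Theorem \ref{main} is now proved. For completeness we show that \eqref{local} also yields the companion estimates in \cite[\S3]{Sloc}. With $m=\sup_x\|e_\la\|_{L^2(B_r(x))}$, and with $\la$ and $r$ as above, they read
\begin{equation}\label{allq}
\|e_\la\|_q\le C\la^{\sigma(q)}r^{-\frac12}m^{1-\frac2q},\qquad 2<q\le\infty,
\end{equation}
where $\sigma(q)=\max\bigl\{\frac{n-1}2(\frac12-\frac1q),\ \frac{n-1}2-\frac nq\bigr\}$.

Here we use the local maximum principle \cite[Theorem 9.20]{GT}. Applied in normal coordinates, it says that a solution of $(\Delta_g+\la^2)v=0$ on $B_s(x)$, with $s\le\frac14\min(\la^{-1},\Inj)$, satisfies
$$|v(x)|\le Cs^{-n/p_c}\|v\|_{L^{p_c}(B_s(x))}.$$
Take $v=e_\la$ and $s=1/(4\la)\le r/4$. Since $\frac{n+1}{p_c}=\frac{n-1}2$, the bound \eqref{local} gives
$$|e_\la(x)|\le C\la^{\frac{n-1}2}r^{-\frac12}\|e_\la\|_{L^2(B_r(x))},$$
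and hence \eqref{allq} for $q=\infty$. H\"older's inequality between this case and \eqref{goal} covers $p_c\le q<\infty$. For $2<q<p_c$, put $\theta=(n+1)(\frac12-\frac1q)\in(0,1)$. Then
$$\|e_\la\|_q\le\|e_\la\|_2^{1-\theta}\|e_\la\|_{p_c}^{\theta}\le C\la^{\sigma(q)}r^{-\frac\theta2}m^{1-\frac2q},$$
which implies \eqref{allq} because $r\le\Inj$.

\section{Remarks on the proof}

Let us first record what has been saved. Besides \eqref{cluster}, the proof in \cite{Sloc} uses a nonnegative multiplier with compactly supported Fourier transform, its representation through $\cos tP$, and finite propagation speed for the wave equation on $M$. All three are replaced by the identity \eqref{green} and Bessel's inequality. The multiplier is estimated there by splitting the spectrum into blocks of length $2/r$ and each block into unit bands, whereas \eqref{qm} needs a single sum. Finally, integrating over the centers removes the covering with bounded overlap, the separate treatment of large radii, and the passage from balls of radius $2r$ back to balls of radius $r$. In comparison with \cite{HR}, there is no rescaling and no pseudodifferential calculus, and $L^p$-bounds are required only for the one operator $\Delta_g$.

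The choice of $P-\la$ also shortens the cutoff argument itself. The more customary error term is
$$(\Delta_g+\la^2)(\phi e_\la)=2\nabla\phi\cdot\nabla e_\la+e_\la\Delta_g\phi .$$
To bound it in $L^2$ one must first prove a Caccioppoli inequality for $\nabla e_\la$. In \eqref{green} the derivative falls on $\psi_j$ instead, where it is cancelled by the factor $\la_j+\la$. This leaves only one power of decay in $|\la_j-\la|$, which is enough because the exponent $1/p_c$ in \eqref{cluster} is smaller than $1/2$.

Lastly, the argument applies as it stands to approximate eigenfunctions. If $e_\la$ is replaced by $v\in C^\infty(M)$ with $(\Delta_g+\la^2)v=F$, then the right side of \eqref{green} acquires the term $-\langle\phi F,\psi_j\rangle$, and that of \eqref{key} acquires $\la^{-1}\|\phi F\|_2$. Therefore
$$\|v\|_{L^{p_c}(B_{r/4}(x))}\le C\la^{\frac1{p_c}}r^{-\frac12}\Bigl(\|v\|_{L^2(B_r(x))}+\frac r\la\,\|F\|_{L^2(B_r(x))}\Bigr).$$
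In particular, \eqref{goal} holds for $L^2$-normalized solutions of $(-\Delta_g+V)v=\la^2v$, uniformly over smooth complex potentials with $\|V\|_\infty\le\la/r$. In the wave approach a potential produces a remainder that must be estimated separately; see \cite[\S2]{R} for the case of $S^2$.

\begin{thebibliography}{99}

\bibitem{C} J.-C. Cuenin, \emph{From spectral cluster to uniform resolvent estimates on compact manifolds}, arXiv:2011.07254.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HR} H. Hezari and G. Rivi\`ere, \emph{$L^p$ norms, nodal sets, and quantum ergodicity}, Adv. Math. \textbf{290} (2016), 938--966; arXiv:1411.4078.

\bibitem{KST} H. Koch, H. F. Smith and D. Tataru, \emph{Subcritical $L^p$ bounds on spectral clusters for Lipschitz metrics}, Math. Res. Lett. \textbf{15} (2008); arXiv:0709.2764.

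\bibitem{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e \textbf{8} (2007), 885--916.

\bibitem{R} G. Rivi\`ere, \emph{Local $L^p$ norms of Schr\"odinger eigenfunctions on $\mathbb S^2$}, arXiv:2012.08838.

\bibitem{S88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem{Sloc} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: A note on an article of Hezari and Rivi\`ere}, Adv. Math. \textbf{289} (2016), 384--396; arXiv:1503.07238.

\bibitem{SII} C. D. Sogge, \emph{Localized $L^p$-estimates for eigenfunctions: II}, RIMS K\^oky\^uroku Bessatsu \textbf{B65} (2017), 141--152; arXiv:1610.06639.

\bibitem{SZ} C. D. Sogge and S. Zelditch, \emph{A note on $L^p$-norms of quasi-modes}, arXiv:1401.0345.

\end{thebibliography}

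\end{document}
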